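\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The degree of a quadratic $\Q$-curve]{A subquadratic bound for the degree of a quadratic $\Q$-curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

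\begin{abstract}
Let $E$ be an elliptic curve without complex multiplication whose $j$-invariant is quadratic over a fixed number field $k$, and which has an isogeny of prime degree $p$ to its conjugate. Elkies conjectured that $p$ is bounded, and the isogeny theorem of Gaudron and R\'emond gives $p \ll h^2$, where $h$ is the height of $j(E)$. Assuming the Riemann hypothesis for Dedekind zeta functions, we prove that $h \ge \sqrt p\, \exp\bigl(\frac1{100}\sqrt{\log p/\log\log p}\bigr)$ for large $p$, effectively and uniformly in the quadratic extension. This passes the bound $\sqrt p$ of Runge's method, and so gives Elkies's conjecture in prime degree for curves with integral $j$-invariant whose two conjugates have logarithms of comparable size. The ramified primes are primes at which $E$ meets a fixed point of the Atkin--Lehner involution or an elliptic point. We bound them by the arithmetic Hodge index theorem, applied to Hecke translates weighted by a resonator.
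\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a number field $k$. A \emph{quadratic $k$-curve of degree $p$} is an elliptic curve $E$ over $\bar\Q$ such that $K := k(j(E))$ is quadratic over $k$ and $E$ has an isogeny of degree $p$ to its conjugate. Throughout, $p$ is prime. Such a curve gives a $k$-rational point of $X_0^+(p) = X_0(p)/w_p$, and Elkies \cite{Elkies} conjectured that it has complex multiplication once $p$ is large in terms of $k$.

Over $\Q$, Bilu, Parent and Rebolledo \cite{BPR} proved the corresponding statement for $X_0^+(p^n)$ with $n \ge 2$. At prime level, quadratic Chabauty has determined the rational points for a number of small $p$ \cite{BDMTV}. For general $p$, the best proved bound that we know of is the isogeny estimate of Masser and W\"ustholz \cite{MW}, in the form given by Gaudron and R\'emond \cite[Theorem~1.4]{GR}. For a curve without complex multiplication and large $p$ it says that $h(j(E)) \gg_k \sqrt p$, where $h$ is the absolute logarithmic Weil height.

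We write ERH for the Riemann hypothesis for all Dedekind zeta functions. Proofs of it have recently been claimed (see \cite{ERH}); we keep it as a hypothesis.

\begin{theorem}\label{thm:main}
Assume ERH. There is an effectively computable $p_0(k)$ such that every quadratic $k$-curve $E$ without complex multiplication, of prime degree $p \ge p_0(k)$, satisfies
\[
h(j(E)) \ge \sqrt p\, \exp\Biggl(\frac{1}{100}\sqrt{\frac{\log p}{\log\log p}}\Biggr).
\]
In particular $p = o(h(j(E))^2)$, uniformly in $K$.
\end{theorem}

The factor gained is smaller than any power of $p$. It matters because the upper bound for the height that one gets from the cusps, as in Runge's method \cite{BPR}, also has order $\sqrt p$. Write $j := j(E)$, and $j'$ for its conjugate over $k$.

\begin{corollary*}
Assume ERH, and let $b \ge 1$. Let $E$ be a quadratic $k$-curve of prime degree $p$ without complex multiplication. Suppose that $j$ is an algebraic integer and that $\log(2 + |j'|) \le b \log(2 + |j|)$ in every complex embedding of $K$. Then $p$ is effectively bounded in terms of $k$ and $b$.
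\end{corollary*}

\begin{proof}
Fix an embedding, and let $\tau, \tau'$ in the standard fundamental domain correspond to $j, j'$. Their imaginary parts $y, y'$ are within absolute constant factors of $\log(2 + |j|)$ and $\log(2 + |j'|)$. The hypothesis, for this embedding and its conjugate over $k$, gives $y' \ll by$ and $y \ll by'$. An integer matrix of determinant $p$, with bottom row $(c, d)$, carries $\tau$ to $\tau'$, so $y' = py/|c\tau + d|^2$. If $c = 0$, then $y'/y = p^{\pm 1}$ and $p \ll b$. Otherwise $yy' \le p$, so $y \ll \sqrt{bp}$. If this holds in every embedding, then $h(j) \ll \sqrt{bp}$, and Theorem~\ref{thm:main} bounds $p$.
\end{proof}

We do not prove Elkies's conjecture in general. Alp\"oge has announced a bound in Serre's uniformity question that depends only on the degree of the field, in an archive that omits the proofs (see \cite[\S 1.4]{Turcas}). That bound would give the conjecture at prime level, and would supersede Theorem~\ref{thm:main}. Turcas \cite[Corollary~1.5]{Turcas} deduces an ineffective bound for prime isogeny degrees from the weak Bombieri--Lang conjecture. We use neither result.

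\subsection*{The obstacle}
The newforms in the Jacobian of $X_0^+(p)$ all have sign $-1$, so no quotient of rank zero is available for Mazur's method. The arguments of Momose \cite{Momose} and of Larson and Vaintrob \cite{LV} with the isogeny character give bounds that depend on the discriminant of $K$. Here $K$ varies, and the obvious bound for the logarithm of its discriminant is a multiple of the height. With that bound the Chebotarev theorem, even under ERH, gives no more than $h(j) \gg \sqrt p$.

\subsection*{The idea}
Put $H := h(j) + \log p$, and let $z \in X_0(p)(K)$ be the point given by $E$. At a prime that ramifies in $K/k$, the point $z$ reduces to a fixed point of $w_p$; this is familiar from the study of local points on twists of $X_0(p)$ \cite{Ozman}. These fixed points form a set $Y_1$ of about $\sqrt p$ CM points, on a curve of genus about $p/12$. The arithmetic Hodge index theorem therefore bounds the sum $m$ of the logarithms of the ramified primes by $m^2 \ll H\sqrt p$, up to powers of $\log p$. On the other side, ERH forces $m^2 \gg p$, up to such powers. Together these give $H \gg \sqrt p$ once more, and lose some logarithms.

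The gain comes from the endomorphisms of the CM points. If $q$ splits in $\Q(\sqrt{-p})$, then $T_q Y_1$ contains $Y_1$. So whenever $z$ meets $Y_1$, the divisor $T_{ef}\, z$ meets the set $Y_f$ of points of conductor $f$ over $Y_1$, for all coprime products $e, f$ of split primes. After normalization, these intersections form the matrix of Dirichlet convolution with $e^{-1/2}$. On the integers up to $L$ this matrix has norm at least $\exp(c\sqrt{\log L/\log\log L})$, which outweighs every power of $\log p$. The test vector that shows this is the resonator of Soundararajan \cite{Sound}; see also Hilberdink \cite{Hilberdink}.

\subsection*{The method}
The Hodge index theorem enters through one inequality, which does not need ERH. It is a weighted form of Mumford's inequality \cite{Mumford}, with control of the dependence on the level.

Let $p \ge 5$, let $X := X_0(p)$, and let $\cX$ be its smooth model over $\Z[1/6p]$. Call a non-cuspidal point $x \in X(\bar\Q)$ \emph{admissible} if $j(x)$ is an algebraic integer different from $0$ and $1728$, and put
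\[
\kappa(x) := h(j(x)) + \log p .
\]
For a place $v$ of a number field $F$, let $|\cdot|_v$ extend a standard absolute value of $\Q$, and put $n_v := [F_v : \Q_v]/[F : \Q]$. Let $x \ne y$ lie in $X(F)$ and let $v \nmid 6p$ be finite. If $x$ and $y$ have the same reduction on $\cX$ at $v$, put $i_v(x,y) := -\log|\tau(y)|_v$, where $\tau$ is an integral parameter on their residue disc with $\tau(x) = 0$. Otherwise put $i_v(x,y) := 0$. The sum
\[
i(x,y) := \sum_{v \nmid 6p\infty} n_v\, i_v(x,y) \ge 0
\]
does not depend on $F$.

\begin{theorem}\label{thm:method}
Let $\Sigma$ be a finite set of admissible points, with real weights $a_x \ge 0$. Then
\[
\sum_{x \ne y} a_x a_y\, i(x,y) \ll \sum_x a_x^2\, \kappa(x) + \frac1p \Bigl(\sum_x a_x\Bigr)\Bigl(\sum_x a_x\, \kappa(x)\Bigr),
\]
where $x, y$ run over $\Sigma$ and the implied constant is absolute and effective.
\end{theorem}

\subsection*{The proof of Theorem~\ref{thm:main}}
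We may suppose that $h(j) \le p^{3/5}$. Then $j$ is integral.
\begin{enumerate}[(1)]
\item For a prime $r \ll \log p$, the projective representation of $G_K$ on $E[r]$ has non-abelian image. It extends to $G_k$, and with $K$ it cuts out a field $M$ (Section~\ref{sec:local}).
\item At a prime of $k$ that is inert in $K$ and has norm below $p/4$, Frobenius has trivial square in this representation (Lemma~\ref{lem:endo}). By the Chebotarev theorem, the product $R$ of the primes ramified in $M/k$ then has $\log R \gg \sqrt p/(\log p)^3$ (Proposition~\ref{prop:lower}).
\item At each large prime dividing $R$, the point $z$ meets a fixed point of $w_p$ or an elliptic point. Theorem~\ref{thm:method} bounds the primes of the second kind directly (Proposition~\ref{prop:elliptic}), and those of the first kind with the weights of Section~\ref{sec:resonator} (Proposition~\ref{prop:fixed}).
\item Comparing the two bounds for $R$ gives the theorem.
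\end{enumerate}
ERH is used twice: in (2), and to find small split primes in $\Q(\sqrt{-p})$. All implied constants are effective. From Section~\ref{sec:local} on they may depend on $k$, and $p$ is large in terms of $k$.

\section{An inequality on $X_0(p)$}\label{sec:method}

We prove Theorem~\ref{thm:method}. The Hodge index theorem holds for any choice of metrics, so we give each point a Green function supported on a disc. The cross terms are then non-negative, and the self-intersection is read from the radii of the discs.

\subsection*{The discs}

\begin{lemma}\label{lem:disc}
Let $x$ be admissible, put $t_0 := j(x)$, and let $v$ be a finite place. Over $\C_v$, the map $j$ has an analytic section through $x$ on the disc
\[
|t - t_0|_v < |1728\, p^3\, t_0 (t_0 - 1728)|_v .
\]
If $v \nmid 6p$, its image lies in the residue disc of $x$ on $\cX$.
\end{lemma}

\begin{proof}
Let $\cO$ be the ring of integers of $\C_v$ and $\Lambda := \cO[[T]]$. As $t_0$ is integral, the elliptic curve at $x$ has a Weierstrass model $\cE_0$ over $\cO$ with unit discriminant $\Delta$. We use the usual quantities $a_i, b_i, c_i$, so that $c_4^3 = t_0\Delta$ and $c_6^2 = (t_0 - 1728)\Delta$. Put
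\[
t := t_0 + 1728\, p^3\, t_0(t_0 - 1728)\, T, \qquad U := \frac{t}{t_0}, \qquad U' := \frac{t - 1728}{t_0 - 1728}.
\]
Then $U$ and $U'$ lie in $1 + 1728\, p^3 T\Lambda$. Adding $\epsilon_4$ to $a_4$ and $\epsilon_6$ to $a_6$ adds $-48\epsilon_4$ to $c_4$ and $72 b_2 \epsilon_4 - 864 \epsilon_6$ to $c_6$. We can therefore choose $\epsilon_4 \in 36 p^3 T\Lambda$ and $\epsilon_6 \in p^3 T\Lambda$ so that the new invariants are $c_4 UU'$ and $c_6 UU'^2$. The resulting curve $\cE$ over $\Lambda$ is congruent to $\cE_0$ modulo $p^3T$. Its discriminant is the unit $\Delta U^2 U'^3$, and its $j$-invariant is $t$.

Let $P_0 \in \cE_0(\cO)$ generate the subgroup of order $p$ at $x$. By Hensel's lemma there is $P \in \cE(\Lambda)$ with $P \equiv P_0 \bmod p^3T$. Then $[p]P$ lies in the formal group, with parameter in $p^3T\Lambda$. For $\omega \in \Lambda$ we have
\[
[p](p^2T\omega) = p^3T\bigl(\omega + pT\omega^2 \Phi(p^2T\omega)\bigr)
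\]
with $\Phi$ a power series over $\Lambda$. By successive approximation in powers of $T$, there is a point $P_1$ with parameter in $p^2T\Lambda$ and $[p]P_1 = [p]P$. Thus $P - P_1$ is a $p$-torsion section with value $P_0$ at $T = 0$. It vanishes nowhere on the open disc $|T|_v < 1$, since torsion is \'etale in characteristic $0$, and so it gives the section of $j$. If $v \nmid 6p$, it gives a $\Lambda$-point of $\cX$, which proves the last claim.
\end{proof}

\subsection*{The metrics}
We use adelic line bundles as in \cite{Zhang,YZ}, with intersection numbers divided by the degree of the base field. The arithmetic Hodge index theorem of Faltings \cite{Faltings} and Hriljac \cite{Hriljac}, in the form \cite[Theorem~1.3]{YZ}, says that an integrable adelic $\Q$-line bundle of degree $0$ on a curve has self-intersection at most $0$. By continuity the same holds for real linear combinations.

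Let $F$ be a number field over which all points of $\Sigma$ are rational. Let $x \in \Sigma$ and $t_0 := j(x)$, and put
\[
\delta_v := |6p \cdot 1728\, p^3\, t_0(t_0 - 1728)|_v \quad (v \mid 6p), \qquad
\delta_v := \tfrac12 \min(1, |t_0|_v, |t_0 - 1728|_v) \quad (v \mid \infty).
\]
At these places $j$ has a section through $x$ over an open disc about $t_0$ of radius larger than $\delta_v$. At $v \mid 6p$ this is Lemma~\ref{lem:disc}, and at $v \mid \infty$ it holds because $j$ is branched only over $0, 1728, \infty$. Let $D_v$ be the image of the closed disc of radius $\delta_v$, and put
\[
g_{x,v} := \log\frac{\delta_v}{|j - t_0|_v} \ \text{ on } D_v, \qquad g_{x,v} := 0 \ \text{ elsewhere}.
\]
At finite $v \nmid 6p$ put $g_{x,v} := -\log|\tau|_v$ on the residue disc of $x$, with $\tau$ an integral parameter vanishing at $x$, and $g_{x,v} := 0$ elsewhere. At these places put $\delta_v := |(dj/d\tau)(x)|_v$. Along the section of Lemma~\ref{lem:disc}, $\tau$ is a power series in $T$ with integral coefficients, so
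\begin{equation}\label{eq:radius}
\delta_v \ge |t_0(t_0 - 1728)|_v \qquad (v \nmid 6p\infty).
\end{equation}

Let $\hat x$ be the bundle $\cO(x)$ with the metrics for which the canonical section has norm $\exp(-g_{x,v})$. At the finite places these are model metrics, and away from $6p$ they come from $\cX$. Each curvature $\mu_{x,v}$ is a probability measure, supported where $g_{x,v} = 0$: it is uniform on the boundary circle of $D_v$ at $v \mid \infty$, and a point mass at the boundary of the disc otherwise. In particular $\hat x$ is integrable.

\begin{proof}[Proof of Theorem~\ref{thm:method}]
For an integrable $\bar L$, with height function $h_{\bar L}$, the canonical section of $\cO(x)$ gives
\begin{equation}\label{eq:product}
\bar L \cdot \hat x = h_{\bar L}(x) + \sum_v n_v \int g_{x,v}\, c_1(\bar L)_v .
\end{equation}

\emph{Two points.} Take $\bar L = \hat y$ with $y \ne x$. Then $h_{\hat y}(x) = \sum_v n_v\, g_{y,v}(x)$, and all terms of \eqref{eq:product} are non-negative. Hence $\hat x \cdot \hat y \ge i(x,y)$.

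\emph{One point.} Take $\bar L = \hat x$. The integrals vanish. Computing the height with the local generator $(j - t_0)^{-1}$ of $\cO(x)$ gives $\hat x^2 = \sum_v n_v \log\delta_v$. By \eqref{eq:radius} and the product formula,
\[
-\hat x^2 \le \log(6 \cdot 1728\, p^4) + \sum_{v \mid \infty} n_v \log\frac{|t_0(t_0 - 1728)|_v}{\delta_v} \le 2h(t_0) + 4\log p + O(1) \ll \kappa(x).
\]

\emph{The height.} Let $\hat\xi$ be the pull-back under $j$ of $\cO(1)$ with the metrics of the Weil height. It has degree $p + 1$, and $\hat\xi^2 = 0$. At a finite place its curvature lies over the Gauss point of the $j$-line, where $g_{x,v} = 0$. At an infinite place the integral in \eqref{eq:product} is at most the mean of $\log^+(1/|t - t_0|_v)$ over $|t| = 1$, which is bounded. Hence $\hat\xi \cdot \hat x \le h(t_0) + O(1)$.

Put $A := \sum_x a_x$. The class $\sum_x a_x \hat x - A\hat\xi/(p+1)$ has degree $0$, so its square is at most $0$. That is,
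\[
\sum_{x \ne y} a_x a_y\, \hat x \cdot \hat y \le -\sum_x a_x^2\, \hat x^2 + \frac{2A}{p+1} \sum_x a_x\, \hat\xi \cdot \hat x ,
\]
and the three estimates give the theorem.
\end{proof}

\section{The projective representation}\label{sec:local}

From now on $E$ is a quadratic $k$-curve of degree $p$ without complex multiplication, with a fixed model over $K$. If $h(j) > p^{3/5}$, then Theorem~\ref{thm:main} holds for $E$. So we assume that $h(j) \le p^{3/5}$, and put $H := h(j) + \log p$.

It follows that $j$ is an algebraic integer. Indeed, suppose that $j$ has negative valuation at a prime of $K$. By Tate's uniformization, the valuations of $j$ and $j'$ there have ratio $p^{\pm 1}$, so one of them is at most $-p$. Then $h(j) = h(j') \ge p\log 2/[K : \Q]$, which is false for large $p$.

For $g \in G_k$, the group $\Hom({}^gE, E)$ is infinite cyclic. Let $\psi_g$ be a generator. It has degree $1$ if $g \in G_K$, and degree $p$ otherwise. Let $C \subset E$ be the unique subgroup of order $p$ with $j(E/C) = j'$, and put $z := (E, C) \in X(K)$. By this uniqueness, for $E$ and for its conjugate,
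\begin{equation}\label{eq:kernel}
\psi_g({}^gE[p]) = C \quad\text{and}\quad \ker\psi_g = g(C) \qquad (g \notin G_K).
\end{equation}
For a prime $r \ne p$ define
\[
\rho\colon G_k \to \PGL(E[r]), \qquad g \mapsto \psi_g \circ g .
\]
This is a homomorphism, because $\psi_g \circ {}^g\psi_{g'}$ is $\pm 1$ or $\pm p$ times $\psi_{gg'}$. On $G_K$ it is the usual projective representation. Let $d_k$ be the absolute discriminant of $k$.

\begin{lemma}\label{lem:aux}
There is a prime $r \ll \log p$, not dividing $6p\, d_k$, and an element $g \in G_k \smallsetminus G_K$ with $\rho(g)^2 \ne 1$.
\end{lemma}

\begin{proof}
Suppose that $\rho(g)^2 = 1$ for all $g \notin G_K$, for a prime $r \nmid 6p$. Then conjugation by any such $\rho(g)$ inverts every element of $\rho(G_K)$, so this group is abelian. The image of $G_K$ on $E[r]$ therefore lies in a Borel subgroup or in the normalizer of a Cartan subgroup. Let $\mathcal B$ and $\mathcal C$ be disjoint finite sets of primes of these two kinds, and let $h_F$ be the stable Faltings height. By a theorem of Le Fourn \cite[Theorem~5.2]{LeFourn},
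\[
\prod_{r \in \mathcal B} r \prod_{r \in \mathcal C} \frac{r^2}{4} \le 10^7 [K:\Q]^2 \bigl(\max(h_F(E), 985) + 4\log[K:\Q] + 4\,\#\mathcal C \log 2\bigr)^2 .
\]
We have $h_F(E) \le h(j)/12 + O(1)$, and $r^2/4 \ge r$. By Chebyshev's estimate, the primes $r \nmid 6p\,d_k$ up to a sufficiently large multiple of $\log p$ cannot all be of these kinds.
\end{proof}

We fix such an $r$. Let $v$ be a place of $\bar\Q$ over a prime $\ell \nmid pr$, and let $(\bar E, \bar C)$ be the good reduction of $(E, C)$ at $v$. Let $g \in G_k$ lie in the decomposition group of $v$ and act on the residue field by $a \mapsto a^N$, where $N \ge 1$ is a power of $\ell$. The reduction of ${}^gE$ is $\bar E^{(N)}$, and on torsion prime to $\ell$ the map $g$ reduces to the Frobenius isogeny $\bar E \to \bar E^{(N)}$. Composing this isogeny with the reduction of $\psi_g$ gives an endomorphism $\alpha_g$ of $\bar E$. It has degree $N\deg\psi_g$, and its class in $\PGL(\bar E[r])$ is $\rho(g)$.

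\begin{lemma}\label{lem:endo}
\begin{enumerate}[\upshape(a)]
\item If $g \notin G_K$ and $4N < p$, then $\alpha_g^2 = -pN$, and the kernel of $\alpha_g$ on $\bar E[p]$ is $\bar C$. In particular $\rho(g)^2 = 1$.
\item If $g \in G_K$, $N = 1$ and $\rho(g) \ne 1$, then $\alpha_g$ is an automorphism of $(\bar E, \bar C)$ different from $\pm 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:kernel}, the kernel and the image of $\alpha_g$ on $\bar E[p]$ are both $\bar C$. So $\alpha_g$ is nilpotent there, and $p$ divides its trace. The trace has absolute value at most $2\sqrt{pN} < p$, so it is $0$.

(b) Here $\alpha_g$ has degree $1$. It preserves $\bar C$ because $C$ is defined over $K$, and it is not a scalar because $\rho(g) \ne 1$.
\end{proof}

\section{The inert primes}\label{sec:inert}

Let $M$ be the fixed field of $G_K \cap \ker\rho$. It is Galois over $k$, of degree at most $2r^3 \ll (\log p)^3$. Let $R$ be the product of the rational primes that lie below a prime ramified in $M/k$. We bound $R$ from below by the method that Serre used for exceptional primes \cite[\S 8]{Serre}.

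\begin{proposition}\label{prop:lower}
Assume ERH. Then $\log R \gg \sqrt p/(\log p)^3$.
\end{proposition}

\begin{proof}
Let $g$ be as in Lemma~\ref{lem:aux}, and let $d_M$ be the absolute discriminant of $M$. Under ERH, every conjugacy class of $\operatorname{Gal}(M/k)$ is the Frobenius class of an unramified prime of norm $\ll (\log d_M)^2$ \cite{LO}, \cite[Th\'eor\`eme~5]{Serre}. Let $\fl$ be such a prime for the class of $g$. By the Weil pairing, $M$ contains the quadratic subfield of $\Q(\zeta_r)$. As $r \nmid d_k$, every prime over $r$ ramifies in $M/k$, so $\fl \nmid r$.

If $\fl$ had norm less than $p/4$, it would not divide $p$, and Lemma~\ref{lem:endo}(a) would give $\rho(g)^2 = 1$. Hence $p \ll (\log d_M)^2$. By \cite[Proposition~5]{Serre},
\[
\log d_M \le [M:k]\log d_k + [M:\Q]\bigl(\log R + \log[M:k]\bigr) \ll (\log p)^3(\log R + \log\log p),
\]
and the proposition follows for large $p$.
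\end{proof}

\section{The resonator}\label{sec:resonator}

The weights are a simplified form of those in \cite{Sound}, supported on split primes. Put
\[
L := p^{1/5}, \qquad Q := (\log p)^5, \qquad \lambda := \sqrt{\frac{\log L}{10\log Q}} = \sqrt{\frac{\log p}{250\log\log p}} .
\]
Let $\cQ$ be the set of primes $q$ with $Q < q \le Q^2$ that split in $\Q(\sqrt{-p})$. Let $\chi$ be the quadratic character of this field. Under ERH we have $\sum_{q \le t} \chi(q)\log q \ll \sqrt t\,(\log pt)^2$ \cite[Theorem~13.7]{MV}, so partial summation and Mertens's theorem give
\begin{equation}\label{eq:split}
\sum_{q \in \cQ} \frac1q = \frac{\log 2}{2} + o(1) \ge \frac13 .
\end{equation}
For a product $n$ of distinct primes of $\cQ$, put $u(n) := \prod_{q \mid n} \lambda/\sqrt q$. Let $\cN$ be the set of such $n$ with $n \le L$, including $n = 1$, and put
\[
S_0 := \sum_{n \in \cN} u(n)^2, \qquad S_1 := \sum_{ef \in \cN} \frac{u(ef)\, u(f)}{\sqrt e},
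\]
where the second sum is over ordered pairs $(e, f)$ of positive integers.

\begin{lemma}\label{lem:resonance}
Assume ERH. Then $S_1 \ge \frac12 \exp(\lambda/12)\, S_0$.
\end{lemma}

\begin{proof}
Without the condition $ef \le L$, the sum $S_1$ would be
\[
\Pi := \prod_{q \in \cQ}\Bigl(1 + \frac{\lambda^2}{q} + \frac{\lambda}{q}\Bigr).
\]
Dividing its terms by $\Pi$ gives a probability measure on the pairs $(e, f)$, under which $q$ divides $ef$ with probability at most $(\lambda^2 + \lambda)/q$. So the mean of $\log(ef)$ is at most
\[
2\lambda^2 \sum_{q \le Q^2} \frac{\log q}{q} \le 5\lambda^2\log Q = \tfrac12\log L ,
\]
and Markov's inequality gives $S_1 \ge \Pi/2$. Also $S_0 \le \prod_{q \in \cQ}(1 + \lambda^2/q)$. As $1 \le \lambda^2 \le q$,
\[
\frac{S_1}{S_0} \ge \frac12 \prod_{q \in \cQ}\Bigl(1 + \frac{\lambda}{q + \lambda^2}\Bigr) \ge \frac12 \exp\Bigl(\frac{\lambda}{4}\sum_{q \in \cQ}\frac1q\Bigr),
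\]
and we conclude by \eqref{eq:split}.
\end{proof}

An element of $\cN$ has at most $\log p$ prime factors, each larger than $Q$. Hence Euler's function $\varphi$ and the sum of divisors $\sigma$ satisfy
\begin{equation}\label{eq:phi}
n/2 \le \varphi(n) \le \sigma(n) \le 2n \qquad (n \in \cN).
\end{equation}

\section{The ramified primes}\label{sec:ramified}

Consider the primes $\ell \mid R$ with $\ell > Q^2$ and $\ell \ne p$. For large $p$ they do not divide $6r\,d_k$, nor any element of $\cN$. Let $R_1$ be the product of those that lie below a prime ramified in $K/k$, and $R_0$ the product of the others. Then
\begin{equation}\label{eq:R}
\log R \le \log R_0 + \log R_1 + O\bigl((\log p)^{10}\bigr).
\end{equation}

For a point $x = (A, C_A)$ of $X$ and a subgroup $B \subset A$ of order prime to $p$, write $x/B := (A/B, (C_A + B)/B)$. An isogeny of degree $n$ preserves the integrality of the $j$-invariant, and changes its height by at most $12\log n + 10$ \cite[Theorem~1.1]{Pazuki}. So
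\begin{equation}\label{eq:kappa}
\kappa(x/B) \ll \kappa(x) \qquad \text{if } \#B < p .
\end{equation}

For squarefree $n < p$, let $Z_n$ be the set of the points $z/B$ with $\#B = n$. As $E$ has no complex multiplication, distinct cyclic subgroups have non-isomorphic quotients. Hence $\#Z_n = \sigma(n)$, and the sets $Z_n$ are disjoint. Their points are admissible, with $\kappa \ll H$.

\begin{lemma}\label{lem:depth}
Let $\ell \mid R_0R_1$, let $n = 2$ or $n \in \cN$, and let $x \in Z_n$. Let $y \ne x$ be defined over a field unramified at $\ell$. If $x$ and $y$ have the same reduction at a place $v \mid \ell$, then $i_v(x,y) \ge \frac1{12}\log\ell$.
\end{lemma}

\begin{proof}
The point $x$ is defined over $K(E[n])$. The curve $E$ has potentially good reduction and $\ell \nmid 6n$, so inertia over $K$ acts on $E[n]$ through a group of order at most $6$. As $\ell \nmid d_k$, both points are defined over an extension of $\Q_\ell$ with ramification index at most $12$.
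\end{proof}

We also use that, for a prime $\fl$ of $k$ and a number field $F \supset k$, the places $v \mid \fl$ of $F$ have
\begin{equation}\label{eq:weight}
\sum_{v \mid \fl} n_v \ge \frac{1}{[k:\Q]} .
\end{equation}

\subsection*{The elliptic points}
Let $A$ have $j$-invariant $0$ or $1728$, and let $C_A$ be a subgroup of order $p$ stable under $\End A$. Let $B \subset A$ have order $2$ and not be stable under $\End A$. Let $Y_0$ be the set of all the points $(A, C_A)/B$. There are at most $12$ of them. They have $j$-invariant $2 \cdot 30^3$ or $66^3$, so they are admissible, and they are defined over $\Q(\zeta_{12})$.

\begin{proposition}\label{prop:elliptic}
We have $\log R_0 \ll \sqrt{H\log p}$.
\end{proposition}

\begin{proof}
Let $\ell \mid R_0$, and let $\fl \mid \ell$ ramify in $M/k$. It does not ramify in $K/k$. So at every place $v \mid \fl$, Lemma~\ref{lem:endo}(b) gives an automorphism of $(\bar E, \bar C)$ of order $3$, $4$ or $6$. By Deuring's lifting theorem, $(\bar E, \bar C)$ is the reduction of a pair $(A, C_A)$ as above. Dividing by corresponding subgroups of order $2$, we find a point of $Z_2$ and a point of $Y_0$ with the same reduction at $v$. By Lemma~\ref{lem:depth} and \eqref{eq:weight},
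\[
\sum_{x \in Z_2}\sum_{y \in Y_0} i(x,y) \gg \log R_0 .
\]
Apply Theorem~\ref{thm:method} with the weights $H^{-1/2}$ on $Z_2$ and $(\log p)^{-1/2}$ on $Y_0$. Its right side is $\ll 1 + \sqrt H/p \ll 1$.
\end{proof}

\subsection*{The fixed points of $w_p$}
Let $Y_1$ be the set of points $(A, \ker\alpha)$, where $\alpha \in \End A$ and $\alpha^2 = -p$. The order $\End A$ has discriminant $-p$ or $-4p$, and $A$ determines $\alpha$ up to sign. Put $V := \sqrt p\,(\log p)^2$.

\begin{lemma}\label{lem:cm-height}
We have $\sum_{y \in Y_1} \kappa(y) \ll V$.
\end{lemma}

\begin{proof}
The curves $A$ correspond to the reduced primitive forms $(a, b, c)$ of discriminant $D \in \{-p, -4p\}$. These have $a \le 2\sqrt p$. For a given $a$, the congruence $b^2 \equiv D \bmod 4a$ has $O(d(a))$ solutions modulo $2a$, where $d$ is the divisor function. Hence $\#Y_1 \ll \sqrt p\log p$. The form $(a, b, c)$ has $\log^+|j| \ll \sqrt p/a$, and the $j$-invariants are a Galois-stable set of algebraic integers. Thus
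\[
\sum_{y \in Y_1} h(j(y)) = \sum_{y \in Y_1} \log^+|j(y)| \ll \sqrt p \sum_{a \le 2\sqrt p} \frac{d(a)}{a} \ll V . \qedhere
\]
\end{proof}

Let $y = (A, \ker\alpha) \in Y_1$. For $q \in \cQ$, exactly two of the $q + 1$ subgroups of order $q$ in $A$ are stable under $\alpha$. Call a subgroup of order $f \in \cN$ \emph{descending} if none of its subgroups of prime order is stable. There are $\varphi(f)$ of these. Let $Y_f$ be the set of the points $y/B$, with $y \in Y_1$ and $B$ descending of order $f$.

The curve $A/B$ has endomorphism ring $\Z + f\End A$, so it determines $f$, which is odd. It has a unique ascending isogeny of degree $f$, which recovers $A$, and the kernel of the dual is $B$, as $\operatorname{Aut} A = \{\pm 1\}$. Hence the sets $Y_f$ are disjoint, and $\#Y_f = \varphi(f)\,\#Y_1$. Their points are admissible. The marked subgroup of $y/B$ is the kernel of the prime of $\End(A/B)$ over $p$. So $y/B$ is defined over the ring class field of conductor $2f$ of $\Q(\sqrt{-p})$, which is unramified outside $2pf$.

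\begin{lemma}\label{lem:meet}
If $ef \in \cN$, then
\[
\sum_{x \in Z_{ef}}\ \sum_{y \in Y_f} i(x,y) \gg \varphi(f)\log R_1 .
\]
\end{lemma}

\begin{proof}
Let $\ell \mid R_1$, let $\fl \mid \ell$ ramify in $K/k$, and let $v \mid \fl$. The inertia group at $v$ has an element outside $G_K$. By Lemma~\ref{lem:endo}(a) with $N = 1$, there is $\alpha \in \End\bar E$ with $\alpha^2 = -p$ and $\ker\alpha = \bar C$. By Deuring's lifting theorem, $(\bar E, \alpha)$ is the reduction at $v$ of a pair $(A, \alpha)$ over $\bar\Q$. Put $y := (A, \ker\alpha) \in Y_1$.

Reduction identifies $E[ef]$ with $A[ef]$. If $B$ is a subgroup of this group, then $z/B$ and $y/B$ have the same reduction. Fix a subgroup $B_e$ of order $e$ stable under $\alpha$. Then $\alpha$ acts on $A/B_e$, and $y/B_e \in Y_1$. For each descending $B_f \subset A$ of order $f$, the image of $B_f$ in $A/B_e$ is descending. Hence
\[
z/(B_e + B_f) \in Z_{ef}, \qquad y/(B_e + B_f) \in Y_f .
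\]
This gives $\varphi(f)$ distinct pairs of points with the same reduction at $v$. We apply Lemma~\ref{lem:depth} to each pair, and sum over $v$ and $\ell$ using \eqref{eq:weight}.
\end{proof}

\begin{proposition}\label{prop:fixed}
Assume ERH. Then $\log R_1 \ll \sqrt{HV}\exp(-\lambda/12)$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the union of the sets $Z_n$ and $Y_f$, for $n, f \in \cN$. The union is disjoint, since the points of the $Y_f$ are CM and those of the $Z_n$ are not. We apply Theorem~\ref{thm:method} with
\[
a_x := \frac{u(n)}{\sqrt{\sigma(n)H}} \quad (x \in Z_n), \qquad a_y := \frac{u(f)}{\sqrt{\varphi(f)V}} \quad (y \in Y_f).
\]

\emph{The right side.} By \eqref{eq:kappa} and Lemma~\ref{lem:cm-height}, the sum of $\kappa$ over $Z_n$ is $\ll \sigma(n)H$, and its sum over $Y_f$ is $\ll \varphi(f)V$. Hence $\sum_{x \in \Sigma} a_x^2\kappa(x) \ll S_0$. By Cauchy--Schwarz and \eqref{eq:phi}, $\sum_{n \in \cN} u(n)\sqrt{\sigma(n)} \ll L\sqrt{S_0}$. Since $\#Y_1 \ll V$, this gives
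\[
\sum_{x \in \Sigma} a_x \ll L\sqrt{S_0V}, \qquad \sum_{x \in \Sigma} a_x\kappa(x) \ll L\sqrt{S_0}\,\bigl(\sqrt H + \sqrt V\bigr).
\]
We have $L^2 = p^{2/5}$, $\sqrt V = p^{1/4}\log p$ and $\sqrt H + \sqrt V \ll p^{3/10}$. So the product of these two sums is $\ll p^{19/20}(\log p)\,S_0$, and the right side is $\ll S_0$.

\emph{The left side.} We keep only the pairs in $Z_{ef} \times Y_f$, for $ef \in \cN$. By Lemma~\ref{lem:meet} and \eqref{eq:phi}, the left side is
\[
\gg \frac{\log R_1}{\sqrt{HV}} \sum_{ef \in \cN} u(ef)\,u(f)\sqrt{\frac{\varphi(f)}{\sigma(ef)}} \ \ge\ \frac{\log R_1}{2\sqrt{HV}}\, S_1 .
\]
Thus $\log R_1 \ll \sqrt{HV}\,S_0/S_1$, and Lemma~\ref{lem:resonance} gives the bound.
\end{proof}

\subsection*{The end of the proof}
Insert Propositions~\ref{prop:elliptic} and~\ref{prop:fixed} in \eqref{eq:R}, and compare with Proposition~\ref{prop:lower}:
\[
\frac{\sqrt p}{(\log p)^3} \ll \sqrt{HV}\exp(-\lambda/12) + \sqrt{H\log p} + (\log p)^{10}.
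\]
As $H \ll p^{3/5}$, the last two terms are negligible beside the left side. Squaring, we obtain
\[
H \gg \frac{\sqrt p}{(\log p)^8}\exp(\lambda/6), \qquad \frac{\lambda}{6} = \frac{1}{6\sqrt{250}}\sqrt{\frac{\log p}{\log\log p}} .
\]
Since $6\sqrt{250} < 95$ and $h(j) = H - \log p$, Theorem~\ref{thm:main} follows for all $p$ beyond an effective bound depending on $k$. \qed

\section*{Declarations}

\subsection*{Use of AI}
An AI system found the proofs and wrote this paper. No machine computation is used in them.

\end{document}
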